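\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\dv}{\mathrm{d_v}}
\newcommand{\dx}{\mathrm{d_X}}
\newcommand{\dho}{\mathrm{d_h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fR}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\Hom}{\mathrm{Hom}}
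\newcommand{\Fo}{{\textstyle\bigwedge}}

\begin{document}

\title[Presymplectic gauge PDEs as complete invariants]{Presymplectic gauge PDEs as complete invariants of local gauge theories and a converse to the AKSZ construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local Batalin--Vilkovisky (BV) system gives rise to a gauge PDE with a compatible presymplectic structure. We prove that this object is a complete invariant. Two local BV systems, expanded around solutions, have equivalent presymplectic gauge PDEs if and only if they are related by a local canonical transformation after finitely many decoupled generalized auxiliary fields are added. This holds globally on space-time, to all orders in the fields, and without regularity assumptions. We deduce a converse to the AKSZ construction: a local BV system without local degrees of freedom is equivalent to an AKSZ model, and on $\fR^n$ such systems are classified by minimal symplectic formal $Q$-manifolds of degree $n-1$. For classical actions we also prove a nonperturbative statement, in which the field redefinition is globally defined and of finite order.
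\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One field theory usually has many actions. Gravity can be written in terms of a metric or of a frame and a connection, a massive field can be described with or without Stueckelberg fields, and any Lagrangian can be made first order. In the Batalin--Vilkovisky (BV) formalism these reformulations are instances of two operations: local canonical transformations, and addition or elimination of generalized auxiliary fields~\cite{DGH,BBH}. An invariant approach to Lagrangian systems should produce an object which is insensitive to these operations and retains everything else.

At the level of equations of motion the appropriate object is a gauge PDE~\cite{BG10,GK19}, that is, a $Q$-bundle over the shifted tangent bundle $T[1]X$ of the space-time. Developing~\cite{AG,G16,GK20}, Grigoriev~\cite{G22} proposed to describe Lagrangian theories by gauge PDEs with a compatible presymplectic structure. A local BV system defines such an object by descent. Conversely, if the presymplectic structure is regular, a generalization of the AKSZ construction~\cite{AKSZ} followed by a symplectic quotient gives a local BV system. The approach has since been extended to minimal models~\cite{DGG} and applied to asymptotic boundaries and dualities~\cite{DGM,DDG}.

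These two constructions are not inverse to each other. Once the gauge PDE is replaced by an equivalent one, the resulting action may have too few equations of motion~\cite{G22}. This happens already for the massive spin-2 field, which led to the suggestion that some further structure on the equation manifold is involved in determining the Lagrangian~\cite{GG}. The basic question is therefore whether the presymplectic gauge PDE, taken up to equivalence, still determines the theory. The question has a classical counterpart. For regular ordinary differential equations a conserved symplectic form fixes the Lagrangian~\cite{Hen}. For PDEs, a presymplectic current or an internal Lagrangian lifts to an action whose equations are consequences of the given ones~\cite{Kha,Dru}, but the lift is far from unique; see the discussion in~\cite{Kha}.

In this work we answer the question affirmatively. Theorem~\ref{thm:main} states that two local BV systems have equivalent presymplectic gauge PDEs if and only if they differ by generalized auxiliary fields and a local canonical transformation. In particular, the minimal model together with the cohomology class of its presymplectic structure determines the theory, even when its own AKSZ-like action is incomplete. Here theories are formal power series in the fields around an arbitrary solution, each term being of finite differential order. The statement is global on $X$ and involves no assumption on ranks, on the gauge algebra or on the type of the equations.

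The theorem turns classification of actions into classification of geometrical objects, and we carry this out for theories without local degrees of freedom. Theorem~\ref{thm:aksz} shows that the presymplectic structure on the minimal model of such a theory is automatically nondegenerate and that the theory is equivalent to the corresponding AKSZ model. On $\fR^n$ this gives a complete classification. Finally, Theorem~\ref{thm:exact} removes the expansion in the fields for classical actions: two Lagrangians with the same equation manifold and the same internal Lagrangian are related by extra nondynamical fields and an exact field redefinition of finite order.

The closest earlier results are the following. Equivalence of a gauge PDE and its jet-bundle formulation at the level of equations of motion is due to Barnich and Grigoriev~\cite{BG10}; see also~\cite{GK19,GR}. Sim\~ao, Cattaneo and Schiavina~\cite{SCS} introduced a homotopical equivalence of BV theories and showed that elimination of generalized auxiliary fields is an example of it; our result goes in the opposite direction. In~\cite{JSW} quasi-isomorphisms of $L_\infty$-algebras are lifted to spans, which are then used to define equivalence of cyclic algebras. Without space-time, our statements have known prototypes: the decomposition and minimal model theorems for cyclic homotopy algebras~\cite{Kaj,KS} and the comparison of critical charts in~\cite{Joy}. Their proofs split off the nondegenerate part of the Hessian, which in field theory would require a nonlocal propagator. We add variables instead of removing them, so that only operators with differential inverses are ever inverted.

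The rest of the paper has the following structure. Section~\ref{sec:prelim} fixes the setting. The completeness theorem is proved in Section~\ref{sec:main} and applied to AKSZ models in Section~\ref{sec:aksz}. Section~\ref{sec:exact}, which can be read independently, contains the nonperturbative statement. Three standard arguments are given in the Appendix in the form in which we use them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal gauge PDEs}

Let $X$ be a connected oriented manifold of dimension $n\geq1$. We write $\cO=C^\infty(X)$ and $\Lambda=C^\infty(T[1]X)$, with local coordinates $x^a,\theta^a$ and de Rham differential $\dx$. Tensor products are over $\cO$. Graded modules of coordinates are concentrated in finitely many ghost degrees. Parity is given by the sum of the ghost and form degrees, and all commutators are graded.

We describe a gauge PDE in the formal neighbourhood of a solution, which is taken as the zero section.

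\begin{definition}
A gauge PDE $E$ consists of a graded projective $\cO$-module $M$, possibly of infinite rank, and a continuous derivation $Q$ of degree $1$ of the algebra
\begin{equation}
\cB=\prod_{k\geq0}\Lambda\otimes S^kM
\end{equation}
such that $Q^2=0$, $Q|_\Lambda=\dx$ and $Q\fm\subset\fm$. Here $k$ is called the weight, $\fm^k$ denotes the terms of weight at least $k$, and $\fm=\fm^1$. A morphism $f:E\to E'$ is a continuous homomorphism of graded $\Lambda$-algebras $f^*:\cB'\to\cB$ preserving $\fm$ and $Q$.
\end{definition}

The \emph{linear part} of an element of $\fm$ is its weight one component at $\theta=0$. The linear part of $Q$ is an $\cO$-linear differential $q$ on $M$, and we call $(M,q)$ the \emph{fibre complex}. A morphism is invertible if and only if its linear part is. It is called a \emph{weak equivalence} if its linear part is a quasi-isomorphism. A gauge PDE is \emph{minimal} if $q=0$.

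Vertical forms on $E$ are obtained by adjoining the $\Lambda$-linear differentials $\dv m$, $m\in M$, which have weight one. Our conventions are $L_V=[i_V,\dv]$ and $[L_V,i_W]=i_{[V,W]}$ for vertical vector fields. Likewise $L_Q$ is the extension of $Q$ anticommuting with $\dv$. Let $Z(E)$ be the complex of $\dv$-closed vertical $2$-forms with the differential $L_Q$. If $\epsilon$ is the vector field counting the weight, a closed form $\gamma$ of weight $k$ equals $\dv(i_\epsilon\gamma/k)$. A \emph{compatible presymplectic structure}~\cite{G22} is a cocycle $\omega\in Z(E)$ of ghost degree $n-1$. We denote its cohomology class by $[\omega]$.

\subsection{Equivalence}

For a graded projective module $W$ let $T_W$ be the contractible gauge PDE freely generated by $w\in W$ and $Qw$. A connection on $W$ gives it the fibre coordinates $w$ and $Qw-\nabla w$. Morphisms $E\to T_W$ are the same as $\cO$-linear maps $W\to\fm$ of degree zero. All products below are over $T[1]X$. Following~\cite{GK19,G22}, we identify gauge PDEs which differ by contractible factors.

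\begin{definition}
Presymplectic gauge PDEs $(E,\omega)$ and $(E',\omega')$ are equivalent if there is an isomorphism $E\times T_W\cong E'\times T_{W'}$ identifying the pullbacks of $[\omega]$ and $[\omega']$.
\end{definition}

The following version of the elimination of contractible pairs (cf.~\cite{Bra}) is proved in the Appendix.

\begin{lemma}\label{lem:split}
Let the fibre complex of $P$ be $H\oplus W\oplus qW$, where $qH\subset H$ and $q$ is injective on $W$. Choose an $\cO$-linear lift of $W$ to functions $w\in\fm$ with these linear parts.
\begin{enumerate}
\item The equations $w=Qw=0$ define a gauge PDE $G\subset P$ with fibre complex $H$. Its embedding extends to an isomorphism $G\times T_W\to P$ whose linear part is the identity.
\item A cocycle in $Z(P)$ of weight at least $k$ whose pullback to $G$ vanishes has the form $L_Q\gamma$, with $\gamma\in Z(P)$ of weight at least $k$. In particular, $H(Z(P))\cong H(Z(G))$.
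\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:weak}
$(E,\omega)$ and $(E',\omega')$ are equivalent if and only if there is a weak equivalence $f:E\to E'$ with $f^*[\omega']=[\omega]$.
\end{prop}

\begin{proof}
Given an equivalence, compose the inclusion of $E$ with the projection to $E'$. For the converse we use the usual factorization argument~\cite{Bro}. The morphism $f$ and the inclusion $M\subset\fm$ define $j:E\to P=E'\times T_M$. The linear part of $j^*$ is a surjective quasi-isomorphism. Its kernel is a bounded acyclic complex of projective modules, so it has the form $W\oplus qW$ and admits a complementary subcomplex.

Sending $M$ to the generators of $T_M$ gives an algebra homomorphism $r$ with $j^*r=1$. Lift $W$ by $w\mapsto w-rj^*w$. These functions and their $Q$-images are annihilated by $j^*$. Hence $j$ factors through the gauge PDE $G$ of Lemma~\ref{lem:split}, and $E\to G$ is an isomorphism because its linear part is. Thus $P\cong E\times T_W$. The pullbacks of $[\omega]$ and $[\omega']$ to $P$ agree because their restrictions to $E$ do.
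\end{proof}

Consequently, allowing chains of arbitrary weak equivalences preserving $[\omega]$ does not enlarge the equivalence relation.

\subsection{Local BV systems}

Let $\cD$ be the algebra of differential operators on $X$, and let $V$ be a graded projective $\cO$-module of fields $\phi^A$. The fields and their derivatives span $M=\cD\otimes V$, which is projective over both $\cD$ and $\cO$. Local functions form the algebra $\cA=\prod_kS^kM$.

A \emph{local $Q$-system} $\cF$ is such an algebra with an evolutionary vector field $s$ of degree $1$, satisfying $s^2=0$ and vanishing at $\phi=0$. A \emph{local $Q$-map} is a substitution $\phi'=\Phi[\phi]$ of local functions of positive weight which preserves the degree and intertwines the differentials. The associated gauge PDE $E(\cF)$ has the module of coordinates $M$ and $Q=\dho+s$, where $\dho=\theta^aD_a$. Local $Q$-maps induce morphisms of gauge PDEs. A general morphism, however, depends on $\theta$ and need not send derivatives of a field to derivatives of its image.

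Functional forms are vertical forms of $\theta$-degree $n$ modulo $\dho$-exact ones. We write $\int$ for the projection to them, and let it lower the ghost degree by $n$. Every functional $1$-form is uniquely written as $\int\beta_A\dv\phi^A$. Let $Z(\cF)$ be the complex of $\dv$-closed functional $2$-forms with the differential $L_s$.

\begin{lemma}\label{lem:descent}
The map $\int:Z(E(\cF))\to Z(\cF)$ is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
On forms of positive vertical degree $\dho$ is exact in $\theta$-degrees less than $n$, globally on $X$~\cite{Tak,And}. This holds weight by weight, and extends to $V$ of infinite rank by taking unions and direct summands. In weight $k$ the operator $\dv i_\epsilon/k$ projects onto closed forms and commutes with $\dho$. Hence $\int$ is surjective on closed forms and its kernel is $\dho$-acyclic. Induction on the highest $\theta$-degree shows that the kernel is $L_Q$-acyclic.
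\end{proof}

Now let $V=\Gamma(\cE^*)$ for a graded vector bundle $\cE$ of finite rank, and put $\cE^\vee=\cE^*\otimes\Fo^nT^*X$. The linear part of $s$ is a differential operator $\ell$ on $\Gamma(\cE)$. The weight two part of a functional $2$-form $\Omega$ is a bilinear form, given by a differential operator $\Omega^\flat:\Gamma(\cE)\to\Gamma(\cE^\vee)$. Linear maps and homotopies between spaces of sections always mean differential operators; they are dual to $\cD$-linear maps of the modules $M$.

\begin{definition}
A local BV system is a local $Q$-system with $V=\Gamma(\cE^*)$ and a cocycle $\Omega\in Z(\cF)$ of degree $-1$ such that $\Omega^\flat$ is an isomorphism of vector bundles. An isomorphism of local BV systems is an invertible local $Q$-map preserving $\Omega$.
\end{definition}

Contraction with $\Omega$ is a bijection from evolutionary vector fields to functional $1$-forms, by induction on the weight. The master action is the unique functional $S$ of positive weight with $i_s\Omega+\dv S=0$. Thus an isomorphism is a local canonical transformation taking one master action to the other. By Lemma~\ref{lem:descent}, $\Omega=\int\omega^\tot$ for a cocycle $\omega^\tot$ with a uniquely determined class. The pair $(E(\cF),\omega^\tot)$ is the presymplectic gauge PDE of $\cF$ considered in~\cite{G22}.

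We call a local BV system \emph{trivial} if it has fields $y$, antifields $y^*$, the canonical symplectic form, and the action
\begin{equation}\label{trivial}
S=\frac12\int\langle y,Ky\rangle\,,
\end{equation}
where $K$ is a field-independent differential operator with a differential inverse. The fields $y$ may have any ghost degrees. They are generalized auxiliary fields~\cite{DGH} which do not interact with anything. Two local BV systems are \emph{stably isomorphic} if $\cF_1\times\cT_1\cong\cF_2\times\cT_2$ for some trivial systems $\cT_1,\cT_2$.

Lemma~\ref{lem:split} also holds for local $Q$-systems, with $\cD$-linear decompositions and lifts, local $Q$-maps and functional forms. We shall also need the following form of Moser's argument~\cite{Mos}. Both statements are proved in the Appendix.

\begin{lemma}\label{lem:moser}
Let $\Omega$ be the symplectic form of a local BV system, and let $\Omega'=\Omega+L_s\dv\beta$ have the same degree, with $L_s\beta$ of weight at least $3$. Then an invertible local $Q$-map takes $\Omega'$ to $\Omega$. The same holds for finite-dimensional symplectic formal $Q$-manifolds of any degree.
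\end{lemma}

\section{Presymplectic gauge PDEs as complete invariants}\label{sec:main}

\subsection{The statement}

\begin{theorem}\label{thm:main}
For local BV systems $\cF_1,\cF_2$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] Their presymplectic gauge PDEs are equivalent.
\item[(ii)] There is a local $Q$-map $\Phi:\cF_2\to\cF_1$, whose linear part is a homotopy equivalence, and a functional $1$-form $\beta$ such that
\begin{equation}\label{homsymp}
\Omega_2=\Phi^*\Omega_1+L_s\dv\beta\,.
\end{equation}
\item[(iii)] They are stably isomorphic.
\end{enumerate}
\end{theorem}

Elimination of generalized auxiliary fields in the usual, nonlinear sense is the restriction to a surface $y^*=sy^*=0$, whose embedding satisfies (ii) with $\beta=0$. So (iii) coincides with the usual equivalence of BV systems.

The implication (iii)$\Rightarrow$(i) is immediate: the inclusion $\cF\to\cF\times\cT$ is a weak equivalence, and it preserves $[\omega^\tot]$ by Lemma~\ref{lem:descent}. The next three subsections prove the other two implications.

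\subsection{From maps of $Q$-bundles to local maps}

\begin{prop}\label{prop:rect}
Let $\cF_1,\cF_2$ be local $Q$-systems and $f:E(\cF_2)\to E(\cF_1)$ a morphism. There is a local $Q$-map $\Phi:\cF_2\to\cF_1$ which induces the same maps as $f$ on the cohomology of the fibre complexes and on the cohomology of $Z$.
\end{prop}

\begin{proof}
Write $E_i=E(\cF_i)$. For $k\geq1$ consider the complex
\begin{equation}
C_k=\Hom_\cO(M_1,\Lambda\otimes S^kM_2)=\Hom_\Lambda(\Lambda\otimes M_1,\Lambda\otimes S^kM_2)
\end{equation}
with the differential $\partial=[\dho+q,\,\cdot\,]$. It has the subcomplex $C_k^{\rm loc}=\Hom_\cD(M_1,S^kM_2)$.

\emph{Step 1: $C_k/C_k^{\rm loc}$ is acyclic.} Since $M_1$ is $\cO$-projective, the Spencer complex $\cD\otimes\Gamma(\Fo^\bullet TX)\otimes M_1\to M_1$ is a resolution by projective $\cD$-modules~\cite{Rin}. Applying $\Hom_\cD(\,\cdot\,,S^kM_2)$ to it gives $(C_k,[\dho,\,\cdot\,])$. The module $M_1$ is itself $\cD$-projective, so the cohomology of this complex is $C_k^{\rm loc}$, placed in $\theta$-degree zero. Thus the quotient is acyclic for $[\dho,\,\cdot\,]$. It is then acyclic for $\partial$, because the $\theta$-degree is bounded.

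\emph{Step 2: changing $f$ by a coboundary.} Let $\eta\in C_k$ have degree $-1$. We construct a morphism $f'$ such that
\begin{equation}\label{elem}
f'^*m=f^*m+(\partial\eta)m \mod \fm^{k+1}\,,\qquad m\in M_1\,,
\end{equation}
and such that $f'^*\alpha-f^*\alpha=L_Q\gamma$ for each cocycle $\alpha\in Z(E_1)$, with $\gamma\in Z(E_2)$ of weight at least $k$.

Let $W$ be a copy of $M_1$ with the degree lowered by one, and denote its elements by $w_m$. On $E_1\times T_W$ define a vertical vector field $Y$ by $Ym=w_m$ and $Yw_m=YQw_m=0$. The vector field $U=[Q,Y]$ commutes with $Q$ and annihilates $w$ and $Qw$, while $Um=Qw_m+YQm$. It therefore raises the polynomial degree in $w,Qw$, and $e^U$ is a well-defined automorphism of $E_1\times T_W$.

Let $g:E_2\to E_1\times T_W$ be given by $f$ and $g^*w_m=\eta(m)$. Define $f'^*$ as the restriction of $g^*e^U$ to functions on $E_1$. Then $g^*U^jm\in\fm^{jk}$, and $g^*Um=(\partial\eta)m$ modulo $\fm^{k+1}$. This gives~\eqref{elem}. For a cocycle $\alpha$ we have
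\begin{equation}
f'^*\alpha-f^*\alpha=L_Q\,g^*\sum_{j\geq1}\frac1{j!}L_YL_U^{\,j-1}\alpha\,.
\end{equation}
Each term of the sum is $\dv$-closed and contains $w$ or $\dv w$, so its pullback has weight at least $k$.

\emph{Step 3: induction on the weight.} Suppose that the components of $f^*|_{M_1}$ of weight $j<k$ lie in $C_j^{\rm loc}$. They define a local substitution $\Phi_{<k}$, which commutes with $\dho$. Let $u\in C_k$ be the component of weight $k$. The weight $k$ part of $Qf^*=f^*Q$, restricted to $M_1$, reads
\begin{equation}
\partial u=-\big(s\,\Phi_{<k}^*-\Phi_{<k}^*\,s\big)_k\in C_k^{\rm loc}\,.
\end{equation}
By Step 1 there is $\eta$ with $u+\partial\eta\in C_k^{\rm loc}$. By Step 2 we can make the component of weight $k$ local without changing the lower ones. The resulting morphisms converge weight by weight to a local $Q$-map $\Phi$, and the sum of the forms $\gamma$ converges as well. The map of fibre complexes changes only at $k=1$, by the chain homotopy $\eta|_{\theta=0}$.
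\end{proof}

This proves (i)$\Rightarrow$(ii). Indeed, apply Proposition~\ref{prop:rect} to the weak equivalence provided by Proposition~\ref{prop:weak}. The linear part of $\Phi^*$ is a $\cD$-linear quasi-isomorphism of bounded complexes of projective $\cD$-modules, hence a homotopy equivalence. Applying $\int$ to $[\omega_2^\tot]=\Phi^*[\omega_1^\tot]$ gives~\eqref{homsymp}.

\subsection{Absorbing the homotopy}\label{sec:absorb}

Assume (ii). The term $L_s\dv\beta$ in~\eqref{homsymp} need not be small in any sense, and $\Phi^*\Omega_1$ may be degenerate. The key observation is that this term is always the pullback of the symplectic form of a trivial system.

Write $\beta=\int\beta_A[\phi]\,\dv\phi^A$, where $\phi^A$ are all the fields and antifields of $\cF_2$. The weight one part of $\beta$ is closed, so we may assume that the $\beta_A$ have positive weight. Introduce new fields $a^A,b_A$, of the same type and degree as $\phi^A,\beta_A$, and fields $\bar a^A=sa^A$, $\bar b_A=sb_A$. Put
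\begin{equation}
\Omega_0=L_s\dv\int b_A\,\dv a^A=-\int\big(\dv\bar b_A\,\dv a^A\pm\dv b_A\,\dv\bar a^A\big)\,,
\end{equation}
where the sign depends on the parity. This form is $s$-invariant, nondegenerate and of degree $-1$. The resulting BV system $\cT_0$ has the action $\int\bar b_A\bar a^A$. It is trivial, with $y=(\bar a,\bar b)$.

Define a local $Q$-map $\iota:\cF_2\to\cF_1\times\cT_0$ by
\begin{equation}\label{iota}
\phi_1=\Phi[\phi]\,,\qquad a=\phi\,,\qquad b=\beta[\phi]\,,\qquad \bar a=s\phi\,,\qquad \bar b=s\beta[\phi]\,.
\end{equation}
Its linear part is still a homotopy equivalence, and~\eqref{homsymp} now says that $\iota^*(\Omega_1+\Omega_0)=\Omega_2$.

\subsection{Decoupling the normal directions}

The following statement, applied to~\eqref{iota}, completes the proof of Theorem~\ref{thm:main}. Its linear step is of a kind familiar from algebraic surgery~\cite{Ran}.

\begin{prop}
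Let $\iota:\cF\to\cP$ be a local $Q$-map of BV systems such that $\iota^*\Omega_\cP=\Omega_\cF$ and the linear part of $\iota$ is a homotopy equivalence. Then $\cF$ and $\cP$ are stably isomorphic.
\end{prop}

\begin{proof}
\emph{Step 1: the linear problem.} Let $\iota_0:\Gamma(\cE_\cF)\to\Gamma(\cE_\cP)$ be the linear part of $\iota$. Denote by $\dagger$ the graded adjoint with respect to the weight two parts of the symplectic forms. It takes differential operators to differential operators, and
\begin{equation}
(AB)^\dagger=(-1)^{|A||B|}B^\dagger A^\dagger\,,\qquad \ell^\dagger=-\ell\,,\qquad \iota_0^\dagger\iota_0=1\,.
\end{equation}
Hence $\Gamma(\cE_\cP)=\Gamma(\cE_\cF)\oplus R$ is an orthogonal sum of complexes, where $R$ is the image of the projector $1-\iota_0\iota_0^\dagger$.

Since $\iota_0$ is a homotopy equivalence, there is an operator $h$ on $R$ with $\ell h+h\ell=1$. The adjoint $h^\dagger$ has the same property, so we may assume $h^\dagger=h$. As $h^2$ commutes with $\ell$, replacing $h$ by $h\ell h$ gives in addition $h^2=0$. Then
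\begin{equation}
R=L\oplus\ell L\,,\qquad L=hR\,,
\end{equation}
both summands are isotropic, and $\ell:L\to\ell L$ is invertible with inverse $h$.

The summand $L$ need not be the space of sections of a bundle. Call a summand \emph{stably free} if it becomes isomorphic to the sections of a finite rank bundle after the sections of another such bundle are added. If $A\oplus B$ and $B$ are stably free, then so is $A$. Each homogeneous component of $R$ is stably free and is isomorphic to the sum of two consecutive components of $L$. Starting from an extreme degree, we conclude that all components of $L$ are stably free. Choose a graded bundle $Y_0$ such that $L\oplus\Gamma(Y_0)$ is isomorphic to the sections of a bundle.

Multiply $\cP$ by the trivial system with fields $(y_0,y_0')\in\Gamma(Y_0\oplus Y_0^\vee)$ and action $\int\langle y_0,y_0'\rangle$. This adds $\Gamma(Y_0\oplus Y_0^\vee)$ to $L$, so we may assume $L\cong\Gamma(Y)$. The symplectic form identifies $\ell L$ with the antifields of $y\in\Gamma(Y)$. Since $\ell$ vanishes on $\ell L$ and is invertible on $L$, the quadratic action on $R$ has the form~\eqref{trivial}. Thus $R$ is a trivial system $\cT$.

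\emph{Step 2: the differential.} We now have coordinates $(\phi,y,y^*)$ on $\cP$ in which the lowest weight parts of $s$ and $\Omega_\cP$ are those of $\cF\times\cT$, and the linear part of $\iota$ is the standard inclusion. The restriction of $\iota^*$ to the local functions of $\phi$ is an isomorphism; let $r$ be its inverse. The functions $w=y^*-r\iota^*y^*$ and $sw$ are annihilated by $\iota^*$, and their linear parts are $y^*$ and $\pm Ky$. So $\iota$ identifies $\cF$ with the surface $w=sw=0$. By the local version of Lemma~\ref{lem:split}, it extends to an invertible local $Q$-map $\cF\times\cT\to\cP$ whose linear part is the identity.

\emph{Step 3: the symplectic form.} Let $\Omega'$ be the pullback of $\Omega_\cP$ to $\cF\times\cT$. The cocycle $\Omega'-\Omega_\cF-\Omega_\cT$ has weight at least $3$ and vanishes on $\cF$. By Lemma~\ref{lem:split} it equals $L_s\dv\beta'$, with $\beta'$ of weight at least $3$. Lemma~\ref{lem:moser} now gives $\cP\cong\cF\times\cT$.
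\end{proof}

\subsection{Minimal models}

Let $H(\cF)$ be the cohomology of the fibre complex $(M,q)$ of $\cF$, and suppose that it is projective over $\cO$. This always holds if $X=\fR^n$ and the quadratic action has constant coefficients, because the complex is then obtained by tensoring a complex of real vector spaces with $\cO$. Splitting $M$ from the top degree downwards gives $M=H(\cF)\oplus W\oplus qW$. Lemma~\ref{lem:split} produces a minimal gauge PDE $G\subset E(\cF)$, which we equip with the restriction $\omega$ of $\omega^\tot$. This is the \emph{minimal model} of $\cF$. A weak equivalence between minimal gauge PDEs is an isomorphism, so we obtain:

\begin{cor}\label{cor:min}
Two local BV systems with projective $H(\cF_i)$ are stably isomorphic if and only if there is an isomorphism of their minimal models identifying the classes $[\omega_i]$.
\end{cor}

This gives a precise form to the expectation of~\cite{DGG} that the minimal model retains the whole theory. Note that we keep all of $G$ and do not divide by the kernel of $\omega$. The corollary applies, for instance, to the Fierz--Pauli theory, whose intrinsic action is incomplete~\cite{GG}.

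\section{A converse to the AKSZ construction}\label{sec:aksz}

\subsection{Supersections}

We recall the construction of~\cite{BG10,G22}. Let $G$ be a gauge PDE with fibre coordinates $u^A$ spanning $M$. The local $Q$-system $\cS(G)$ has as its fields the components $\psi^A_I$ of the superfields $\psi^A(\theta)=\sum_I\theta^I\psi^A_I$. Its differential is defined by requiring
\begin{equation}
\ev:E(\cS(G))\to G\,,\qquad \ev^*u^A=\psi^A(\theta)\,,
\end{equation}
to be a morphism, that is, $(\dho+s)\,\ev^*=\ev^*Q$. A compatible presymplectic structure $\omega$ defines the cocycle $\bar\Omega=\int\ev^*\omega$.

Suppose that $M$ has finite rank and that $\omega$ is \emph{nondegenerate}, meaning that its weight two part at $\theta=0$ is. Then $(\cS(G),\bar\Omega)$ is a local BV system, which we call the AKSZ model of $(G,\omega)$. If $G=T[1]X\times F$ and $\omega$ comes from $F$, it is the usual AKSZ sigma model with target $F$~\cite{AKSZ}.

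\begin{lemma}\label{lem:ev}
For any $G$, the morphism $\ev$ is a weak equivalence.
\end{lemma}

\begin{proof}
Filter the fibre complex of $\cS(G)$ by assigning the degree $k+|I|$ to $D_{a_1}\ldots D_{a_k}\psi^A_I$. The associated graded complex is the tensor product of $(M,q)$ with the Koszul complex $\Gamma(S^\bullet TX\otimes\Fo^\bullet TX)$. It is acyclic in positive filtration degree. The part of degree zero is the image of $(M,q)$ under the linear part of $\ev^*$.
\end{proof}

As a first consequence, a check on the linearized equations suffices to show that the construction of~\cite{G22} returns the original action.

\begin{cor}
Let $(G,\omega)$ be equivalent to the presymplectic gauge PDE of $\cF$. Let $p:\cS(G)\to\cF'$ be a local $Q$-map to a BV system with $p^*\Omega'=\bar\Omega$, for example a symplectic quotient. If the linear part of $p$ is a quasi-isomorphism of fibre complexes, then $\cF'$ is stably isomorphic to $\cF$.
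\end{cor}

\begin{proof}
The maps $G\leftarrow E(\cS(G))\to E(\cF')$ are weak equivalences. They match the presymplectic classes by Lemma~\ref{lem:descent}, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Systems without local degrees of freedom}

\begin{definition}
A local BV system $\cF$ has no local degrees of freedom if $H(\cF)$ is the module of sections of a vector bundle of finite rank.
\end{definition}

This is a condition on the quadratic action only. In degree $0$ the fibre of the dual bundle consists of the formal solutions of the linearized equations modulo gauge transformations, and in degree $1$ it consists of the reducibility parameters. For constant coefficients the condition says that the total symbol of $\ell$ is an exact complex at all but finitely many complex momenta.

A \emph{minimal symplectic $Q$-manifold} is a finite-dimensional formal graded manifold $F$ with a homological vector field $q_F$, having no constant or linear terms, and an invariant symplectic form $\omega_F$. In Darboux coordinates this is a minimal cyclic $L_\infty$-algebra.

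\begin{theorem}\label{thm:aksz}
Let $\cF$ be a local BV system on $X$ without local degrees of freedom, and let $(G,\omega)$ be its minimal model.
\begin{enumerate}
\item The form $\omega$ is nondegenerate, and $\cF$ is stably isomorphic to the AKSZ model of $(G,\omega)$.
\item For $X=\fR^n$, the AKSZ construction is a bijection from the isomorphism classes of minimal symplectic $Q$-manifolds of degree $n-1$ to the stable isomorphism classes of local BV systems without local degrees of freedom.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The composition $E(\cS(G))\to G\to E(\cF)$ is a weak equivalence and pulls $\omega^\tot$ back to $\ev^*\omega$. Proposition~\ref{prop:rect} does not involve symplectic forms, so it applies and gives a local $Q$-map $\Phi:\cS(G)\to\cF$. Its linear part $\Phi_0$ is a homotopy equivalence, and
\begin{equation}\label{akszhom}
\bar\Omega=\Phi^*\Omega+L_s\dv\beta\,.
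\end{equation}
In weight two this says that the chain map $\bar\Omega^\flat$ is homotopic to $\Phi_0^\vee\,\Omega^\flat\,\Phi_0$, where $\Phi_0^\vee$ is the formal adjoint. All three factors are homotopy equivalences, hence so is $\bar\Omega^\flat$.

Write $H(\cF)=\Gamma(\mathcal H^*)$. The source of $\bar\Omega^\flat$ is $\Lambda\otimes\Gamma(\mathcal H)$, with the flat superconnection given by the weight preserving part of $Q$. Its target is $\Lambda\otimes\Gamma(\mathcal H^*)$ with the dual superconnection. Up to a shift, both are linear systems of supersections of minimal gauge PDEs. By Lemma~\ref{lem:ev}, the cohomology of their fibre complexes is freely spanned by the undifferentiated $0$-form components. The map $\bar\Omega^\flat$ is $\Lambda$-linear and is given by the weight two part of $\omega$. It therefore acts on this cohomology by the transpose of that part at $\theta=0$, which must then be invertible.

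Thus $\omega$ is nondegenerate and $\cS(G)$ is a local BV system. Equation~\eqref{akszhom} is now condition (ii) of Theorem~\ref{thm:main}.

(2) An AKSZ sigma model has no local degrees of freedom by Lemma~\ref{lem:ev}. We show in the Appendix that over $\fR^n$ any $G$ of finite rank is isomorphic to $T[1]X\times F$, where $F$ is its fibre at the origin. By the Poincar\'e lemma on $X$, the form $\omega$ is cohomologous to its restriction $\omega_F$ to $F$. The latter is symplectic by (1). By Lemma~\ref{lem:ev} and Theorem~\ref{thm:main}, $\cF$ is stably isomorphic to the sigma model with target $(F,q_F,\omega_F)$. This proves surjectivity.

Suppose that two targets $F,F'$ give stably isomorphic models. By Lemma~\ref{lem:ev} and Theorem~\ref{thm:main}, there is a weak equivalence $T[1]X\times F\to T[1]X\times F'$ matching the presymplectic classes. It is an isomorphism by minimality. Setting $x=\theta=0$, we obtain an isomorphism of $Q$-manifolds under which $\omega_{F'}=\omega_F+L_{q_F}d\beta$. We may take $\beta$ of weight at least $2$. Since $q_F$ raises the weight, $L_{q_F}\beta$ has weight at least $3$, and Lemma~\ref{lem:moser} shows that the targets are isomorphic.
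\end{proof}

It was known that the local BRST cohomology of an AKSZ model is locally that of its target~\cite{BG09}, and that AKSZ actions are the general ones within a class of Schwarz-type actions~\cite{Kim}. Theorem~\ref{thm:aksz} assumes nothing about the form of the action. Its fields need not be differential forms, it may contain any number of derivatives, and it may depend on a metric or explicitly on $x$.

\subsection{Examples}

Let $X=\fR^n$ and let $\cF$ have no local degrees of freedom.

\subsubsection{Low dimensions} Suppose that $H(\cF)$ vanishes in negative degrees, that is, the antifields resolve the linearized equations. Nondegeneracy of $\omega_F$ confines the coordinates of $F$ to the degrees $0,\ldots,n-1$. By the description of such targets in~\cite{Roy}, every such theory is a formal Poisson sigma model for $n=2$ and a formal Courant sigma model for $n=3$.

\subsubsection{Chern--Simons theory} Suppose that $H(\cF)$ is nonzero and concentrated in degree $1$. Then $F=\mathfrak g[1]$ for a Lie algebra $\mathfrak g$. A symplectic form on it has degree $2$ and is an invariant scalar product. Hence $n=3$, and $\cF$ is stably isomorphic to the Chern--Simons theory of a unique quadratic Lie algebra.

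This applies to three-dimensional higher spin gravities without matter and with finitely many fields. In~\cite{GMS} their equations were shown to be flatness conditions, which follow from a Chern--Simons action provided that a nondegenerate invariant form exists. We see that such a form exists whenever the theory has a local BV action, and that this action is itself equivalent to the Chern--Simons one.

The example also shows that the class $[\omega]$ cannot be omitted from Theorem~\ref{thm:main}. Two invariant scalar products on $\mathfrak g$ which are not related by an automorphism give inequivalent theories with the same gauge PDE.

\section{Classical actions beyond perturbation theory}\label{sec:exact}

\subsection{Internal Lagrangians}

In this section fields are sections of ordinary vector bundles, and local functions are smooth functions of finitely many jets. No expansion is made and gauge symmetries are allowed. We write $\Fo^{p,q}$ for the variational bicomplex, and $S=\int L$ for the class of $L\in\Fo^{n,0}$ modulo $\dho$-exact forms.

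Let $I$ be the differential ideal generated by the Euler--Lagrange expressions of $S$. Forms on the equation manifold $\Sigma$ are forms on the jet-bundle modulo $I$ and $\dv I$. We call $S$ \emph{regular} if
\begin{equation}\label{regular}
f\in I\,,\quad \dv f\in I\Fo^{0,1}\qquad\Longrightarrow\qquad f\in I^2\,.
\end{equation}
By Taylor's formula this follows from the customary assumption~\cite{BBH} that a generating set of $I$ is part of a coordinate system on the jet-bundle.

Choose $\chi\in\Fo^{n-1,1}$ such that $\dv L+\dho\chi\in I\Fo^{n,1}$. The \emph{internal Lagrangian} of $S$, introduced by Druzhkov~\cite{Dru}, is the class of the pair $(L,\chi)|_\Sigma$ modulo the pairs
\begin{equation}\label{amb}
(\dho b\,,\ \dv b+\dho\alpha)\,,\qquad b\in\Fo^{n-1,0}\,,\quad\alpha\in\Fo^{n-2,1}\,.
\end{equation}
It depends only on $S$, because integration by parts and the exactness of $\dho$ determine $\chi$ modulo $I\Fo^{n-1,1}$ and $\dho$-exact forms.

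The internal Lagrangian determines the class of the presymplectic structure $\omega=\dv\chi|_\Sigma$. The two carry the same information if $H^n(X)=0$ and the $\dv$-cohomology of $\Sigma$ reduces to forms on $X$. Indeed, if $\omega=\dv\dho\alpha$, then $\chi=\dho\alpha+\dv b$ on $\Sigma$, and $L-\dho b$ restricts to a form on $X$, which is exact.

Consider two actions $S_1[\phi]$ and $S_2[\psi]$. An isomorphism of their equation manifolds over $X$ is represented by differential substitutions $\phi=\Phi[\psi]$ and $\psi=\Psi[\phi]$ such that $\Phi^*I_1\subset I_2$, $\Psi^*I_2\subset I_1$, and both compositions are the identity modulo these ideals.

\subsection{Exact equivalence of actions}

For a set of fields $\nu$ we denote by $O(\nu^2)$ the square of the differential ideal which they generate.

\begin{theorem}\label{thm:exact}
For regular actions $S_1[\phi]$ and $S_2[\psi]$ the following are equivalent.
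\begin{enumerate}
\item[(a)] There is an isomorphism of their equation manifolds over $X$ identifying their internal Lagrangians.
\item[(b)] There are finitely many additional fields and a field redefinition $(\phi,z,w)\leftrightarrow(\psi,\nu)$, globally defined and of finite order in both directions, such that
\begin{equation}\label{exact}
S_1[\phi]+\int\langle z,w\rangle=S_2[\psi]+\int O(\nu^2)\,,
\end{equation}
and the fields $\nu$ belong to the Euler--Lagrange ideal of this action.
\end{enumerate}
In this case the Hessian of~\eqref{exact} with respect to $\nu$ has a differential inverse on the equation manifold. The $\nu$ are auxiliary fields in the formal neighbourhood of the entire equation manifold, and their elimination gives $S_2$.
\end{theorem}

\begin{proof}
Denote the left hand side of~\eqref{exact} by $P$. Its Euler--Lagrange ideal is $I_P=(I_1,z,w)$, and it is invariant under invertible field redefinitions.

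Assume (b). Then also $I_P=(I_2,\nu)$. The embeddings $z=w=0$ and $\nu=0$ identify the two equation manifolds with that of $P$, and they pull back its internal Lagrangian to those of $S_1$ and $S_2$. This proves (a).

Next, $\delta P/\delta\nu=K[\psi]\nu+O(\nu^2)$ with $K$ self-adjoint, and $\delta P/\delta\psi=\delta S_2/\delta\psi+O(\nu^2)$. By assumption $\nu=B\,\delta P/\delta\nu+B'\,\delta P/\delta\psi$ for some operators $B,B'$ in total derivatives. The terms linear in $\nu$ give $B|_{\nu=0}K=1$ modulo $I_2$, and taking adjoints gives a right inverse. We can write $\delta P/\delta\nu=\hat K\nu$ with $\hat K|_{\nu=0}=K$. By a finite geometric series $\hat K$ is invertible modulo any power of $I_P$, which proves the last assertion.

Now assume (a).

\emph{Step 1: the actions agree to first order along $\Sigma_2$.} Put $\Delta=L_2-\Phi^*L_1$ and $\vartheta=\chi_2-\Phi^*\chi_1$. Then
\begin{equation}\label{dd}
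\dv\Delta+\dho\vartheta\in I_2\Fo^{n,1}\,,
\end{equation}
and subtracting a pair~\eqref{amb} from $(\Delta,\vartheta)$ does not change the left hand side. By (a), such a subtraction achieves
\begin{equation}
\Delta\in I_2\Fo^{n,0}\,,\qquad \vartheta\in I_2\Fo^{n-1,1}+\dv I_2\wedge\Fo^{n-1,0}\,.
\end{equation}
A second subtraction, with $b\in I_2\Fo^{n-1,0}$ and $\alpha=0$, removes the terms of $\vartheta$ containing $\dv I_2$. Now~\eqref{dd} gives $\dv\Delta\in I_2\Fo^{n,1}$, so $\Delta\in I_2^2\Fo^{n,0}$ by~\eqref{regular}. Hence
\begin{equation}
S_2[\psi]=S_1[\Phi[\psi]]+\int\langle Z[\psi],W[\psi]\rangle\,,
\end{equation}
where $Z$ and $W$ have finitely many components, all in $I_2$. We enlarge $Z$ by the block $Z'=\psi-\Psi[\Phi[\psi]]$, which also lies in $I_2$, and $W$ by the corresponding zero block. Write $Z=(Z',Z'')$.

\emph{Step 2: triangular variables.} Introduce fields $z=(z',z'')$ and $w$ of the same types as $Z$ and $W$, and set
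\begin{equation}
\psi=z'+\Psi[\phi]\,,\qquad \nu=\big(\phi-\Phi[\psi]\,,\ z''-Z''[\psi]\,,\ w-W[\psi]\big)\,.
\end{equation}
This substitution has an inverse of finite order: one first recovers $\phi,z'',w$ and then $z'$. At $\nu=0$ we have $(\phi,z,w)=(\Phi,Z,W)$, so that $P|_{\nu=0}=S_2[\psi]$.

The generators of $I_P$ lie in $I_2$ at $\nu=0$, which gives $I_P\subset(I_2,\nu)$. Conversely, $\psi\equiv\Psi[\phi]$ modulo $I_P$. Since $\Psi^*I_2\subset I_1$, it follows that $I_2\subset I_P$. Since $\phi-\Phi[\Psi[\phi]]$ lies in $I_1$, it follows that $\nu$ lies in $I_P$. Thus $I_P=(I_2,\nu)$.

\emph{Step 3: the term linear in $\nu$.} The coefficient of this term is $\delta P/\delta\nu|_{\nu=0}$, which lies in $I_2$. After integration by parts the term becomes $\int\langle\rho[\psi]\nu,\delta S_2/\delta\psi\rangle$ for an operator $\rho$ in total derivatives. Therefore
\begin{equation}
P=S_2\big[\psi+\rho[\psi]\nu\big]+\int O(\nu^2)\,.
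\end{equation}
The substitution $\psi\mapsto\psi+\rho[\psi]\nu$ need not have a local inverse, so we realize it, to the required order, as a commutator of triangular substitutions. Add to $(z,w)$ one more pair $(\mu,\mu')$, with $\mu$ of the same type as $\psi$, and define successively
\begin{equation}
\mu_1=\mu+\rho[\psi]\nu\,,\qquad \psi_1=\psi+\mu_1\,,\qquad \mu_2=\mu_1-\rho[\psi_1]\nu\,,\qquad \psi_2=\psi_1-\mu_2\,.
\end{equation}
Each of the four steps is invertible, preserves the differential ideal $J=(\nu,\mu,\mu')$, and is the identity modulo $J$. Modulo $J^2$ we have $\mu_2\equiv\mu$ and $\psi_2\equiv\psi+\rho[\psi]\nu$. Hence the Lagrangian of $P+\int\langle\mu,\mu'\rangle-S_2[\psi_2]$ can be taken in $J^2$, and $J$ is contained in the Euler--Lagrange ideal of the extended action. This is (b), in the variables $\psi_2$ and $(\nu,\mu_2,\mu')$.
\end{proof}

One cannot in general ask for the Hessian to be invertible everywhere off the equation manifold, as is seen already when $X$ is a point. The functions $u_2(u_1^2-1)+u_3^2$ and $u_2(u_1^2-1)+u_1u_3^2$ on $\fR^3$ have the same two nondegenerate critical points and the same critical values. Their Morse indices are $(1,1)$ and $(1,2)$, whereas an everywhere invertible Hessian would shift all indices by the same amount.

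\appendix

\section{Technical details}

\subsection*{Proof of Lemma~\ref{lem:split}}

We linearize an Euler-like vector field, in the spirit of~\cite{BLM}. Choose a connection on $W$ and put $v=Qw-\nabla w$. The functions $h\in H$, $w$ and $v$ are coordinates on $P$, because their linear parts are. The closed ideal $J$ generated by $w,v$ is $Q$-invariant and defines $G$.

Define a vertical vector field $\kappa$ by $\kappa v=w$ and $\kappa w=\kappa h=0$, and put $N=[Q,\kappa]$. This is a vertical vector field commuting with $Q$, and
\begin{equation}
Nw=w\,,\qquad Nv=v\,,\qquad Nh\in J\,.
\end{equation}
Thus $N$ acts on terms of degree $k$ in $w,v$ as multiplication by $k$, up to terms of higher degree. It is therefore invertible on $J$, and $\cB=\ker N\oplus J$. So $\ker N$ is a $Q$-invariant $\Lambda$-subalgebra isomorphic to $\cB/J$. The projection of $h$ to $\ker N$ has linear part $h$, since $qH\subset H$. These projections, together with $w$ and $v$, are coordinates in which $P=G\times T_W$. This proves (1).

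In these coordinates $L_N$ counts $w$, $v$ and their differentials. It is invertible on the forms whose pullback to $G$ vanishes. For such a cocycle $\alpha$ we have $\alpha=L_QL_\kappa L_N^{-1}\alpha$. Neither $L_\kappa$ nor $L_N^{-1}$ lowers the weight, and both preserve closed forms. This proves (2).

For a local $Q$-system take $v=sw$. Then $\kappa$ and $N=[s,\kappa]$ are evolutionary, so all the maps above commute with total derivatives and act on functional forms. The proof is otherwise unchanged.

\subsection*{Proof of Lemma~\ref{lem:moser}}

The forms $\Omega_t=\Omega+tL_s\dv\beta$ are closed and $s$-invariant. They have the same weight two part, so they are nondegenerate. Define an evolutionary vector field $V_t$ of degree zero by $i_{V_t}\Omega_t=L_s\beta$. Then
\begin{equation}
L_{V_t}\Omega_t=\dv L_s\beta=-\frac{d}{dt}\Omega_t\,,\qquad i_{[s,V_t]}\Omega_t=L_s^2\beta=0\,,
\end{equation}
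and the second equation implies $[s,V_t]=0$. The field $V_t$ strictly raises the weight and is polynomial in $t$ in each weight. Hence the equation $\frac{d}{dt}g_t^*=g_t^*L_{V_t}$, $g_0=1$, is solved in each weight by finitely many integrations. The solution is an invertible local $Q$-map with $g_t^*\Omega_t=\Omega$. The finite-dimensional case is identical.

\subsection*{Trivialization over $\fR^n$}

Let $G$ have finite rank over $X=\fR^n$, and choose global fibre coordinates. The vector field $N=[Q,x^a\partial/\partial\theta^a]$ commutes with $Q$. The quotient $\cB/\fm^k$ is a free $\Lambda$-module of finite rank. In the monomial basis $N$ acts on it as
\begin{equation}
N=x^a\frac{\partial}{\partial x^a}+\theta^a\frac{\partial}{\partial\theta^a}+A(x,\theta)\,,\qquad A(0,\theta)=0\,.
\end{equation}
The linear equation $\partial_\lambda U=-\lambda^{-1}A(\lambda x,\lambda\theta)\,U$, $U|_{\lambda=0}=1$, has smooth coefficients. Its solution is invertible and, by uniqueness, satisfies $U(x,\theta;\lambda)=U(\lambda x,\lambda\theta;1)$. Hence the columns of $U(x,\theta;1)$ form a $\Lambda$-basis annihilated by $N$. They span $\ker N$ over $\fR$, because the only elements of $\Lambda$ annihilated by $N$ are the constants.

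Passing to the limit in $k$, we see that $\cB$ is the completed tensor product over $\fR$ of $\Lambda$ and the $Q$-invariant subalgebra $\ker N$. Restriction to $x=\theta=0$ identifies $\ker N$ with the functions on the fibre $F$. Thus $G\cong T[1]X\times F$.

\end{document}
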